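\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\Kb}{\mathsf K^{\rm b}}
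\newcommand{\lcmz}{\underline{\operatorname{CM}}^{\Z}}
\newcommand{\rH}{\widetilde H}

\begin{document}
\title{Tilting for quotient singularities with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stable category of graded Cohen-Macaulay modules over a Gorenstein isolated quotient singularity whose variables have arbitrary positive degrees.
In dimension three, it has a tilting object if and only if the ring has no relation of degree less than its Gorenstein parameter.
In every dimension we give a sufficient condition, which extends the existence theorems of Iyama-Takahashi and Mori-Ueyama, and a necessary condition, which shows that tilting objects need not exist.
\end{abstract}
\maketitle
\tableofcontents

This paper is about how tilting theory for a graded Gorenstein ring depends on the grading.
A tilting object in the stable category of graded Cohen-Macaulay modules identifies that category with the perfect derived category of a finite dimensional algebra.
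It also leads to a description of the ungraded stable category as a cluster category \cite{HI}.
Iyama and Takahashi \cite{IT} asked which rings have one.
They proved that every isolated singularity $R=k[x_1,\dots,x_d]^G$ with $G\subset\SL_d(k)$ finite does, provided that all variables have degree one.

Their theorem was extended by Mori and Ueyama \cite{MU} to invariant rings of Koszul AS-regular algebras, and by Thibault \cite{Th} to AS-regular algebras whose Beilinson algebra is levelled Koszul.
Less is known for other gradings.
Ueda \cite{U1} and Amiot, Iyama and Reiten \cite{AIR} treated cyclic groups with gradings of Gorenstein parameter one, and Thibault treated certain gradings of parameter two.
For arbitrary weights one has a full exceptional sequence \cite{U2} and a silting object \cite{Th}.
In dimension one, by contrast, Buchweitz, Iyama and Yamaura \cite{BIY} settled the existence problem for all positively graded Gorenstein rings.
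We consider the following case of the questions raised in \cite{IT,Th}.

\begin{question}\label{question}
For which weights $w_i=\deg x_i>0$ does the stable category of graded Cohen-Macaulay modules over $R$ have a tilting object?
\end{question}

One might hope that all weights work.
This is false in every dimension $d\ge3$ (Corollary \ref{all gradings}), and the obstruction comes from relations of $R$ of low degree.
Our main result is that in dimension three there is no other obstruction (Theorem \ref{three}).
Let $\ell=\sum w_i$, let $r(R)$ be the least degree of a relation of $R$, and let $\mu$ be the least positive degree of an invariant tensor.
Our results are summarized as follows.
\[\begin{array}{|c||c|c|}
\hline
&\mbox{a tilting object exists if}&\mbox{and only if}\\ \hline\hline
d=2&\mbox{always}&\\ \hline
d=3&\ell\le r(R)&\ell\le r(R)\\ \hline
d\ge4&(d-1)\max_iw_i\le\ell\ \mbox{ or }\ \ell\le2\mu&2\ell\le(d-1)\,r(R)\\ \hline
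\end{array}\]
For $d\ge4$ our answer is not complete.
The two sides agree on a family of examples in each even dimension (Example \ref{sharp}), but the criterion of dimension three does not extend to all dimensions (Example \ref{six}).

Our method is to shift the members of a full exceptional sequence by different amounts and to build a silting object from them by universal extensions.
The Serre functor then tells us when this object is tilting.
In dimension three the vanishing that we need becomes a statement about the homology of sets of lattice points in a plane.

\medskip\noindent
{\bf Conventions }
The field $k$ is algebraically closed of characteristic zero, and $D=\Hom_k(-,k)$.
Modules are left modules, and $X(i)_j=X_{i+j}$.
We write $\Hom^{\Z}$ for maps of degree zero.
Complexes are indexed cohomologically.
Results of \cite{IT} are numbered as in the arXiv version.

\section{Our results}

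\subsection{Preliminaries}

\begin{definition}
Let $\CC$ be a $k$-linear triangulated category.
\begin{itemize}
\item[(a)] An object $U$ is \emph{tilting} if $\Hom(U,U[n])=0$ for all $n\ne0$ and the thick subcategory $\thick(U)$ generated by $U$ is $\CC$.
\item[(b)] A sequence $(E_1,\dots,E_N)$ is \emph{exceptional} if $\End(E_i)=k$, $\Hom(E_i,E_i[n])=0$ for $n\ne0$, and $\Hom(E_j,E_i[n])=0$ for $j>i$ and all $n$.
It is \emph{full} if $\thick(\bigoplus_iE_i)=\CC$.
\end{itemize}
\end{definition}

We fix the following setting.
Let $d\ge2$, and let $V$ be a graded vector space with a basis $x_1,\dots,x_d$ of positive integer degrees $w_1,\dots,w_d$.
Let $G\ne1$ be a finite subgroup of $\SL(V)$ which preserves the grading and acts freely on $V\setminus\{0\}$. Put
\[S:=k[x_1,\dots,x_d],\qquad R:=S^G,\qquad \ell:=w_1+\dots+w_d,\qquad\lambda:=\frac{\ell}{d-1}.\]
Then $R$ is a Gorenstein isolated singularity with $a$-invariant $-\ell$.
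Let $\TT:=\lcmz(R)$ be the stable category of graded maximal Cohen-Macaulay $R$-modules.
It is a Hom-finite Krull-Schmidt algebraic triangulated category.
We identify it with $\Db(\md^{\Z}R)/\Kb(\proj^{\Z}R)$ by \cite{Bu}.
The following facts are known.

\begin{proposition}\label{facts}
\begin{itemize}
\item[(a)] $\nu:=(-\ell)[d-1]$ is a Serre functor of $\TT$, that is, $\Hom_{\TT}(X,Y)\simeq D\Hom_{\TT}(Y,\nu X)$ \cite[Corollary 2.5]{IT}.
\item[(b)] The natural map $S*G\to\End_R(S)$ is an isomorphism \cite[Theorem 3.2]{IT}.
\item[(c)] $\Ext^n_R(S,S)=0$ for $0<n<d-1$ \cite[Theorem 4.2]{IT}.
\end{itemize}
\end{proposition}

Here (a) is proved in \cite{IT} for any positive grading, while (b) and (c), which go back to Auslander and Iyama respectively, do not involve the grading.

\begin{definition}
\begin{itemize}
\item[(a)] Let $Q\to R$ be the surjection from the graded polynomial ring on a minimal set of homogeneous generators of $R$.
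We denote by $r(R)$ the least degree of a non-zero homogeneous element of its kernel.
\item[(b)] We denote by $\mu$ the least $i>0$ such that $T(V)_i^G\ne0$, where $T(V)$ is the tensor algebra graded by the weights.
If $G$ is abelian, $\mu$ is the least $i>0$ with $R_i\ne0$.
\end{itemize}
\end{definition}

\subsection{Our results}
Our main result answers Question \ref{question} in dimension three.

\begin{theorem}\label{three}
Let $d=3$. Then $\lcmz(R)$ has a tilting object if and only if $r(R)\ge\ell$.
\end{theorem}

For instance, for $G=\frac13(1,1,1)$ there is a tilting object for the weights $(1,1,4)$ and none for $(1,1,5)$ (Example \ref{cubic}).
In arbitrary dimension we have the following two theorems.

\begin{theorem}\label{sufficient}
The category $\lcmz(R)$ has a tilting object in each of the following cases.
\begin{itemize}
\item[(a)] $(d-1)w_i\le\ell$ for all $i$.
\item[(b)] $\ell\le2\mu$.
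\end{itemize}
\end{theorem}

The case $w_1=\dots=w_d=1$ of (a) is the existence statement of \cite[Theorem 1.7]{IT}.
If $G=\frac1n(w_1,\dots,w_d)$, then $\mu\ge n$.
Thus (b) covers the case $\ell=n$, which is that of \cite{U1,AIR} up to rescaling the grading, and also the case $\ell=2n$.
Unlike these papers, we do not compute the endomorphism algebras.
They always have finite global dimension (Remark \ref{gldim}).

\begin{theorem}\label{necessary}
If $\lcmz(R)$ has a tilting object, then there is a constant $C$ such that
\[\Tor^R_n(k,k)_j=0\quad\mbox{whenever}\quad j<\frac{n\ell}{d-1}-C.\]
In particular, $r(R)\ge2\ell/(d-1)$.
\end{theorem}

We can now say exactly when the theorem of Iyama and Takahashi holds for all weights.

\begin{corollary}\label{all gradings}
The category $\lcmz(R)$ has a tilting object for every $G$-invariant positive grading of $V$ if and only if $d=2$ or the $G$-module $V$ is irreducible.
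\end{corollary}

Theorem \ref{sufficient}(a) does not need commutativity.
Let $A=\bigoplus_{i\ge0}A_i$ be a locally finite Noetherian graded algebra with $A_0$ semisimple.
It is \emph{AS-Gorenstein} of dimension $d$ and parameter $\ell$ if, on both sides, it has self-injective dimension $d$ and $\mathbf R\!\Hom_A(A_0,A)\simeq(DA_0)(\ell)[-d]$.
It is \emph{AS-regular} if moreover its global dimension is $d$.

\begin{theorem}\label{nc}
Let $A$ be AS-regular of dimension $d\ge2$ and parameter $\ell\ge1$.
Let $e\in A_0$ be an idempotent such that $eA_0e=k$, $\dim_kA/AeA<\infty$, and $eAe$ is AS-Gorenstein of dimension $d$ and parameter $\ell$. If
\[\Tor^A_n(A_0,A_0)_j=0\quad\mbox{whenever}\quad j>\frac{n\ell}{d-1},\]
then $\lcmz(eAe)$ has a tilting object.
\end{theorem}

Koszul algebras satisfy the last condition, so this contains the existence theorem of \cite{MU} in characteristic zero.
The condition also holds for skew group algebras of cubic AS-regular algebras of dimension three, which are not Koszul: there $\ell=4$, and the Tor groups lie in degrees $0,1,3,4$.

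\section{Tilting objects from exceptional sequences}

In this section $\CC$ is a $k$-linear triangulated category such that $\bigoplus_n\Hom(X,Y[n])$ is finite dimensional for all $X,Y$, and $(E_1,\dots,E_N)$ is a full exceptional sequence in $\CC$.
Let $\UU$ be the smallest full subcategory which is closed under extensions and contains $E_i[n]$ for all $i$ and all $n\ge0$.

\begin{proposition}\label{criterion}
The category $\CC$ has a tilting object in each of the following cases.
\begin{itemize}
\item[(a)] $\Hom(E_i,E_j[n])=0$ for all $i,j$ and all $n\ne0,1$.
\item[(b)] $\CC$ has a Serre functor $\nu$, and $\nu E_i\in\UU$ for all $i$.
\end{itemize}
\end{proposition}

Part (a) is due to Hille and Perling \cite{HP}.
Part (b) combines the gluing of silting objects with a Serre functor criterion, both of which can be found in \cite{LVY}.
One construction proves both parts.

\begin{proof}
Suppose that $Y\in\UU$ satisfies $\Hom(Y,E_h[n])=0$ for all $h<j$ and $n>0$.
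Complete the canonical map $Y\to Z:=\bigoplus_{n>0}D\Hom(Y,E_j[n])\otimes E_j[n]$ to a triangle
\[Z[-1]\to Y'\to Y\to Z.\]
Then $Y'\in\UU$.
The map $\Hom(Z,E_j[n])\to\Hom(Y,E_j[n])$ is bijective for $n>0$, and $\Hom(Z,E_h[n])=0$ for $h<j$ and all $n$.
Hence $\Hom(Y',E_h[n])=0$ for all $h\le j$ and $n>0$.

Start from $Y=E_i$ and apply this step for $j=i+1,\dots,N$.
We obtain $U_i\in\UU$ with $\Hom(U_i,\UU[1])=0$.
Put $U:=\bigoplus_iU_i$.
Then $\Hom(U,U[n])=0$ for $n>0$, and $E_i\in\thick(U)$ by descending induction on $i$.
It remains to treat $n<0$.

In case (a), every $Z$ is a direct sum of copies of $E_j[1]$.
So $U$ is an iterated extension of the unshifted objects $E_j$, and $\Hom(U,U[n])=0$ for $n<0$.
In case (b) we have $\nu U\in\UU$, and so $\Hom(U,U[n])\simeq D\Hom(U,\nu U[-n])=0$ for $n<0$.
\end{proof}

\begin{remark}\label{gldim}
If $\CC$ is algebraic and Krull-Schmidt, a tilting object $U$ gives an equivalence $\CC\simeq\Kb(\proj\Lambda)$ with $\Lambda=\End(U)$ \cite{Ke}.
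Being generated by an exceptional sequence, this subcategory of $\Db(\md\Lambda)$ is right admissible.
Its right orthogonal is zero, so $\Lambda$ has finite global dimension and $\CC\simeq\Db(\md\Lambda)$.
\end{remark}

\section{Koszul complexes and dual exceptional sequences}\label{Koszul section}

In this section we choose a full exceptional sequence in $\TT$ which is adapted to the free modules, and we describe its dual by truncating Koszul complexes.
The outcome is the criterion in Proposition \ref{two step}.

Let $I$ be the set of pairs $v=(\rho,i)$, where $\rho$ is an irreducible representation of $G$ (up to isomorphism) and $i\in\Z$. Put
\[P_v:=(S\otimes\rho)^G(i),\qquad\deg v:=i,\qquad v\pm\ell:=(\rho,i\pm\ell).\]
We call $v$ \emph{free} if $\rho$ is trivial.
By Proposition \ref{facts}(b),
\begin{equation}\label{hom}
\Hom^{\Z}_R(P_{(\rho,i)},P_{(\rho',i')})\simeq\Hom_G(\rho,S_{i'-i}\otimes\rho').
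\end{equation}
Thus $P_v$ is zero in $\TT$ if $v$ is free, and $\End_{\TT}(P_v)=k$ otherwise.
We define a partial order on $I$ by
\[(\rho,i)\le(\rho',i')\iff\Hom_G(\rho,T(V)_{i'-i}\otimes\rho')\ne0.\]
Note that $s<t$ implies $\deg s<\deg t$.

\begin{lemma}\label{vanishing}
Assume that $\Hom_{\TT}(P_s,P_t[n])\ne0$.
\begin{itemize}
\item[(a)] If $n=0$, then $s\le t$.
\item[(b)] If $n<0$, then there is a chain $s<f_1<\dots<f_{-n}<t$ with all $f_i$ free.
\item[(c)] If $n>0$, then $t+\ell\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from \eqref{hom}.

(b) Let $F_\bullet\to P_t$ be the minimal graded free resolution.
Since $P_t[n]$ is represented by a submodule of $F_{-n-1}$, there is a non-zero map from $P_s$ to a summand $P_{f_1}$ of $F_{-n-1}$.
By minimality, this summand has a non-zero non-invertible map to a summand $P_{f_2}$ of $F_{-n-2}$, and so on until we reach $P_t$.
Now use \eqref{hom}.

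(c) By Proposition \ref{facts}, we have $n\ge d-1$ and $\Hom_{\TT}(P_t,P_{s-\ell}[d-1-n])\ne0$.
So $t\le s-\ell$ by (a) and (b).
\end{proof}

Since $V$ is faithful, every irreducible representation occurs in $T(V)$.
So we can define
\[\psi(v):=\max\{\deg f\mid f\le v,\ f\mbox{ is free}\},\qquad
W:=\{v\in I\mid v\mbox{ is not free},\ 0\le\psi(v)<\ell\}.\]
The function $\psi$ preserves the order, and $\psi(\rho,i+1)=\psi(\rho,i)+1$.
In particular $W$ is finite.

Let $u=(\rho,i)$ be non-free.
Tensoring the Koszul complex $S\otimes\bigwedge^\bullet DV$ with $\rho$ and taking invariants, we get a complex
\[K_u=(0\to K_u^0\to K_u^1\to\dots\to K_u^d\to0),\qquad
K_u^n:=(S\otimes\textstyle\bigwedge^nDV\otimes\rho)^G(i).\]
It is exact, because the only cohomology of the Koszul complex is the trivial representation $\bigwedge^dDV$.
We have $K^0_u=P_u$ and $K^d_u=P_{u+\ell}$.
For $0<n<d$, the module $K^n_u$ is a direct sum of modules $P_s$ with $u<s<u+\ell$; the second inequality holds since $\bigwedge^nDV\simeq(\bigwedge^{d-n}V)(\ell)$.

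\begin{proposition}\label{exceptional}
The objects $P_v$ $(v\in W)$, ordered by increasing $\deg v$, form a full exceptional sequence in $\TT$.
The space $\bigoplus_n\Hom_{\TT}(X,Y[n])$ is finite dimensional for all $X,Y\in\TT$.
\end{proposition}

\begin{proof}
For $s,t\in W$ we have $\psi(t+\ell)>\psi(s)$, so case (c) of Lemma \ref{vanishing} does not occur.
Hence the sequence is exceptional, and $\Hom_{\TT}(P_s,P_t[n])=0$ for $|n|\gg0$.
It remains to show that the thick subcategory $\TT'$ which it generates is $\TT$.

Let $t$ be non-free with $\psi(t)\ge\ell$.
The complex $K_{t-\ell}$ shows that $P_t$ is generated by objects $P_s$ with $\psi(s)\ge0$ and $\deg s<\deg t$.
So $P_t\in\TT'$ by induction on $\deg t$.
If $\psi(t)<0$, then $K_t$ shows that $P_t$ is generated by objects $P_s$ with $\psi(s)<\ell$ and $\deg s>\deg t$.
So $P_t\in\TT'$ by descending induction.
Thus $S(i)\in\TT'$ for all $i$.
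Finally, a finitely generated graded $R$-module $X$ is a direct summand of $S\otimes_RX$, which has a finite graded free resolution over $S$.
Hence $X\in\TT'$.
\end{proof}

For $u\in W$, the summands $P_s$ of the terms of $K_u$ with $\psi(s)\ge\ell$ form a subcomplex $K'_u$, by \eqref{hom}. Put
\[C_u:=K_u/K'_u.\]
Then $C_u^0=P_u$, and each $C_u^n$ is a direct sum of modules $P_s$ such that $s\ge u$ and $s$ is free or in $W$.

\begin{lemma}\label{dual}
For $u,v\in W$, the space $\Hom_{\TT}(C_u,P_v[n])$ is $k$ if $u=v$ and $n=0$, and is zero otherwise.
\end{lemma}

\begin{proof}
Suppose that the space is non-zero.
Lemma \ref{vanishing}, applied to the terms of $C_u$, gives $u\le v$.
On the other hand, $C_u\simeq K'_u[1]$ in $\TT$.
The non-free summands of the terms of $K'_u$ have the form $P_{s+\ell}$ with $s\in W$ and $s\le u$, and
\[\Hom_{\TT}(P_{s+\ell},P_v[m])\simeq D\Hom_{\TT}(P_v,P_s[d-1-m]).\]
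So $v\le s\le u$ for some such $s$, and $u=v$.
When $u=v$, only the term $C_u^0=P_u$ contributes.
\end{proof}

Now we define
\[W^+:=\{u\in W\mid\Hom_{\TT}(P_s,P_t[-1])=0\mbox{ for all }s,t\in W\mbox{ with }s\ge u\}.\]
This subset of $W$ is closed upwards.

\begin{proposition}\label{two step}
The category $\TT$ has a tilting object if the following conditions hold.
\begin{itemize}
\item[(i)] $\Hom_{\TT}(P_s,P_t[n])=0$ for all $s,t\in W$ and $n\le-2$.
\item[(ii)] For all $v\in W$ and $u\in W\setminus W^+$, the differential of $C_u$ induces an injective map
\[\Hom_{\TT}(P_v,P_u[-1])\to\Hom_{\TT}(P_v,C_u^1[-1]).\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $p(v):=1$ for $v\in W^+$ and $p(v):=0$ for $v\in W\setminus W^+$.
We apply Proposition \ref{criterion}(b) to the exceptional sequence $E_v:=P_v[-p(v)]$.

Every $X\in\TT$ has a filtration with one factor for each $u\in W$, this factor being a direct sum of shifts of $P_u$.
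By Lemma \ref{dual}, $P_u[-j]$ occurs in it with multiplicity $\dim_k\Hom_{\TT}(C_u,X[j])$.
Thus $X\in\UU$ provided that $\Hom_{\TT}(C_u,X[j])=0$ for all $u\in W$ and $j>p(u)$.
Take $X=\nu E_v$.
By Serre duality, it suffices to show that
\[\Hom_{\TT}(P_v,C_u[i])=0\quad\mbox{for all }u,v\in W\mbox{ and }i<p(v)-p(u).\]
The object $C_u$ is an iterated extension of the objects $C^n_u[-n]$ with $n\ge0$.
So the case $i\le-2$ follows from (i).

Let $i=-1$. Then $v\in W^+$ or $u\notin W^+$.
If $v\in W^+$, then $\Hom_{\TT}(P_v,C_u^n[m])=0$ for all $n$ and all $m<0$, and we are done.
Let $u\notin W^+$.
By (i), the projection $C_u\to P_u$ embeds $\Hom_{\TT}(P_v,C_u[-1])$ in $\Hom_{\TT}(P_v,P_u[-1])$.
The composition $C_u\to P_u\to C_u^1$ is null-homotopic, so the image is zero by (ii).

Let $i=0$. Then $v\in W^+$ and $u\notin W^+$.
The terms with $n\ge1$ do not contribute since $v\in W^+$, and $\Hom_{\TT}(P_v,P_u)=0$ since $v\not\le u$.
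\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Theorems \ref{nc} and \ref{sufficient}}
We begin with Theorem \ref{nc}, and write $\lambda=\ell/(d-1)$ in that setting too.
Let $\Gamma$ be the Beilinson algebra of $A$.
Its modules are the graded $A$-modules concentrated in the degrees $i$ with $-\ell<i\le0$.
Let $P$ be the projective $\Gamma$-module obtained by truncating $\bigoplus_{i=0}^{\ell-1}Ae(i)$.
The theorems of Orlov \cite[Theorem 2.5]{O} and Minamoto-Mori \cite[Theorem 4.12]{MM} give a triangle equivalence
\begin{equation}\label{Orlov}
\lcmz(eAe)\simeq\Db(\md\Gamma)/\thick(P);
\end{equation}
see \cite[Sections 2.3 and 3]{Th} for this formulation.

The $A$-dual of the minimal projective resolution of $A_0$ is a minimal projective resolution of $(DA_0)(\ell)$ on the other side.
So $\Tor_n^A(A_0,A_0)_j\ne0$ implies $\Tor^A_{d-n}(A_0,A_0)_{\ell-j}\ne0$.
Applying the hypothesis to both groups, we get
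\begin{equation}\label{strip}
(n-1)\lambda\le j\le n\lambda.
\end{equation}

Let $M,M'$ be simple $\Gamma$-modules, concentrated in degrees $i,i'$ respectively.
The minimal projective resolution of $M$ over $\Gamma$ is the truncation of that over $A$.
Hence $\Ext^n_\Gamma(M,M')\ne0$ with $n\ge1$ implies that $j=i'-i$ is positive and satisfies \eqref{strip}.
In particular the quiver of $\Gamma$ has no oriented cycles, and $\thick(P)$ is admissible.
So the right side of \eqref{Orlov} is equivalent to the subcategory of complexes whose cohomology is annihilated by $e$.
The simple modules annihilated by $e$, ordered by degree, form a full exceptional sequence in this subcategory.

Replace each such $M$ by $E_M:=M[\lfloor i/\lambda\rfloor]$. Then
\[\Hom(E_M,E_{M'}[m])=\Ext^n_\Gamma(M,M'),\qquad n=m+\lfloor i'/\lambda\rfloor-\lfloor i/\lambda\rfloor.\]
If this is non-zero and $M\not\simeq M'$, then $\lfloor i'/\lambda\rfloor-\lfloor i/\lambda\rfloor\in\{n-1,n\}$ by \eqref{strip}, that is, $m\in\{0,1\}$.
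Proposition \ref{criterion}(a) now gives Theorem \ref{nc}.
\qed

\medskip
We turn to Theorem \ref{sufficient}.

(a) Let $A=S*G$ and $e=\frac1{|G|}\sum_{g\in G}g$.
Then $A$ is AS-regular of dimension $d$ and parameter $\ell$, and $eAe=R$.
Since $G$ acts freely outside the origin, $A/AeA$ is finite dimensional.
The space $\Tor^A_n(A_0,A_0)\simeq\bigwedge^nV\otimes kG$ lies in degrees at most $n\max_iw_i\le n\lambda$.
So Theorem \ref{nc} applies.

(b) If $f<f'$ are free, then $\deg f'-\deg f\ge\mu$.
Let $s,t\in W$ and $n\ge1$, and suppose that $\Hom_{\TT}(P_s,P_t[-n])\ne0$.
Extend the chain of Lemma \ref{vanishing}(b) by a free element $f_0\le s$ of degree $\psi(s)$.
This gives $\psi(t)\ge\psi(s)+n\mu$.
Since $\psi(t)<\ell\le2\mu$, we get $n=1$ and $\psi(s)<\mu\le\psi(t)$.
Put $E_v:=P_v$ if $\psi(v)<\mu$ and $E_v:=P_v[-1]$ otherwise.
By what we have just shown and Lemma \ref{vanishing}, $\Hom_{\TT}(E_s,E_t[m])=0$ for $m\ne0,1$.
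Now apply Propositions \ref{exceptional} and \ref{criterion}(a).
\qed

\subsection{Proof of Theorem \ref{necessary}}
The idea is that the Serre functor of a finite dimensional algebra is right exact.
Elagin and Lunts express this by saying that the lower Serre dimension is non-negative \cite[Remark 5.10]{EL}.

Let $U$ be a tilting object, so that $\TT\simeq\Kb(\proj\Lambda)$.
Let $\UU$ consist of the objects $X$ with $\Hom_{\TT}(U,X[n])=0$ for all $n>0$.
These correspond to the complexes of projectives concentrated in non-positive degrees.
We have $\nu U\in\UU$ by Serre duality, and hence $\nu\UU\subset\UU$.
Choose integers $a,b$ such that
\[k(i)[a]\in\UU\ \ (0\le i<\ell),\qquad\Hom_{\TT}(k,\UU[m])=0\ \ (m>b).\]
Suppose that $\Tor^R_n(k,k)_j\ne0$. Then $j\ge0$, so we may assume that $n>d$.
Then
\[\Hom_{\TT}(k,k(-j)[n])\simeq\Ext^n_R(k,k(-j))_0\ne0.\]
Write $j=q\ell-i$ with $0\le i<\ell$ and $q\ge0$.
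We have $k(-j)[q(d-1)+a]\simeq\nu^q(k(i)[a])\in\UU$. Therefore
\[n\le q(d-1)+a+b<j/\lambda+d-1+a+b,\]
which proves the first assertion.

For the second we use the graded deviations of $R$ (see \cite[Section 7.1]{Av}, and \cite{Be} for gradings).
These are non-negative integers $\varepsilon_{n,j}$ such that
\begin{equation}\label{deviations}
\sum_{n,j}\dim_k\Tor^R_n(k,k)_j\,t^nz^j=
\frac{\prod_{n\ {\rm odd},\,j}(1+t^nz^j)^{\varepsilon_{n,j}}}{\prod_{n\ {\rm even},\,j}(1-t^nz^j)^{\varepsilon_{n,j}}},
\end{equation}
and $\varepsilon_{2,j}$ is the number of minimal relations of degree $j$.
If $n$ is even and $\varepsilon_{n,j}>0$, then $\Tor^R_{mn}(k,k)_{mj}\ne0$ for all $m\ge1$.
Letting $m$ tend to infinity, we get
\begin{equation}\label{even}
\varepsilon_{n,j}=0\quad\mbox{if $n$ is even and }j<n\lambda.
\end{equation}
The case $n=2$ says that $r(R)\ge2\lambda$.
\qed

\medskip
We deduce Corollary \ref{all gradings}.
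If $V$ is irreducible, all weights are equal.
In this case, and when $d=2$, Theorem \ref{sufficient}(a) applies.
Otherwise $V=V'\oplus V''$ as a $G$-module, with $\dim V'\ge2$ and $V''\ne0$.
Put $V'$ in degree one, and let $R':=\operatorname{Sym}(V')^G$.
This is not a polynomial ring, since $G$ contains no pseudo-reflection of $V'$.
Put $V''$ in a degree greater than $(d-1)r(R')$.
Then $R$ and $R'$ agree in degrees at most $r(R')$, so $r(R)=r(R')<2\lambda$.
By Theorem \ref{necessary} there is no tilting object.
\qed

\subsection{Proof of Theorem \ref{three}}
The `only if' part is Theorem \ref{necessary}.
Let $d=3$ and $r(R)\ge\ell$.
If $V$ is irreducible, Theorem \ref{sufficient}(a) applies.
Otherwise $G$ acts faithfully on a one-dimensional summand of $V$, so $G$ is cyclic and we may assume that it acts diagonally.
The indecomposable invariant monomials then generate $R$ minimally.
So the assumption $r(R)\ge\ell$ means:
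\begin{itemize}
\item[($*$)] Each invariant monomial of degree less than $\ell$ has a unique factorization into indecomposable invariant monomials.
\end{itemize}
We shall verify the conditions of Proposition \ref{two step}.

Give $\Z^3$ the componentwise order, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be its standard basis.
For $a,b\in\Z^3$ put $w(a):=\sum_iw_ia_i$ and
\begin{gather*}
L:=\{f\in\Z^3\mid x^f\mbox{ is $G$-invariant}\},\qquad[a,b]_L:=\{f\in L\mid a\le f\le b\},\\
N_a:=(x^{-a}S)^G=\bigoplus_{f\in L,\ f\le a}k\,x^{-f}.
\end{gather*}
Fix $c\in\Z$, and define $\bar a\in I$ by $P_{\bar a}=N_a(c)$, so that $\deg\bar a=w(a)+c$.
Then $\bar a$ is free if and only if $a\in L$, and $\bar a=\bar b$ if and only if $a-b\in L$ and $w(a)=w(b)$.
The elements of $I$ below (respectively, above) $\bar a$ are the $\bar b$ with $b\le a$ (respectively, $b\ge a$).
Each element of $I$ has the form $\bar a$ for some $c$.
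By Lemma \ref{vanishing}, we may therefore check the conditions for one value of $c$ at a time.

For a finite poset $X$, let $\rH_*(X)$ be the reduced homology of its order complex with coefficients in $k$.
The next lemma is modelled on the formula of Laudal and Sletsj{\o}e \cite{LS} for Betti numbers of monoid algebras.

\begin{lemma}\label{poset}
For $n\ge1$ there is an isomorphism
\[\Hom_{\TT}(P_{\bar a},P_{\bar b}[-n])\simeq\bigoplus_{a'\le b,\ \overline{a'}=\bar a}\rH_{n-1}([a',b]_L).\]
For $b\le b'$, the inclusion $N_b\subset N_{b'}$ corresponds to the inclusions $[a',b]_L\subset[a',b']_L$.
\end{lemma}

\begin{proof}
Put $F_{-1}:=N_b$ and $F_j:=\bigoplus N_{f_0}$ for $j\ge0$, where the sum runs over the chains $f_0<\dots<f_j\le b$ in $L$.
The simplicial differential makes $F_\bullet$ a complex of $L$-graded modules.
Its component of degree $-f$ is zero unless $f\le b$.
In that case it is the augmented chain complex of $[f,b]_L$, a poset with a least element.
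So $F_\bullet$ is a free resolution of $N_b$, natural in $b$.
Consequently the left side is the homology of $\Hom^{\Z}_R(N_a,F_\bullet)$ at $F_{n-1}$.

By \eqref{hom}, for any $g\in\Z^3$ the space $\Hom_R^{\Z}(N_a,N_g)$ has a basis consisting of the multiplications by $x^{a-a'}$, where $a'\le g$ and $\overline{a'}=\bar a$.
Thus $\Hom^{\Z}_R(N_a,F_\bullet)$ is the direct sum of the augmented chain complexes of the posets $[a',b]_L$.
\end{proof}

The choice of $W$ and the assumption ($*$) enter through the following lemma.

\begin{lemma}\label{plane}
Let $a\le b$ with $\bar a,\bar b\in W$.
\begin{itemize}
\item[(a)] We have $a_i=b_i$ for some $i$.
\item[(b)] If a subset $X$ of $[a,b]_L$ is closed downwards in $[a,b]_L$, then $\rH_n(X)=0$ for all $n\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $f_0\in L$ with $f_0\le a$ and $\deg\bar f_0=\psi(\bar a)\ge0$.
Since $\psi(\bar b)<\ell$, we have
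\begin{equation}\label{short}
w(f-f_0)<\ell\quad\mbox{for all }f\in L\mbox{ with }f\le b.
\end{equation}

(a) The vector $(1,1,1)$ belongs to $L$ and has weight $\ell$.
So $f_0+(1,1,1)\not\le b$ by \eqref{short}.
Hence $b$ and $f_0$ have a coordinate in common, and this coordinate of $a$ is the same.

(b) By (a), only two coordinates vary on $X$.
Number the maximal elements $g_1,\dots,g_m$ of $X$ so that one of these coordinates increases; the other then decreases.
Put $X_j:=[a,g_j]_L$.
The order complex of $X$ is the union of those of the $X_j$, which are cones, and
\[(X_1\cup\dots\cup X_{j-1})\cap X_j=X_{j-1}\cap X_j.\]
By \eqref{short} and ($*$), the monomials $x^{g_{j-1}-f_0}$ and $x^{g_j-f_0}$ factor uniquely, so they have a greatest common divisor among invariant monomials.
In other words, $[f_0,g_{j-1}]_L\cap[f_0,g_j]_L$ has a greatest element.
It follows that $X_{j-1}\cap X_j$ is empty or has a greatest element.
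The Mayer-Vietoris sequence now gives $\rH_n(X_1\cup\dots\cup X_j)=0$ for $n\ge1$, by induction on $j$.
\end{proof}

We can now finish the proof.
Condition (i) of Proposition \ref{two step} follows from Lemmas \ref{poset} and \ref{plane}(b).

For condition (ii), let $u=\bar a\in W\setminus W^+$ and $v\in W$.
By Lemma \ref{poset}, $\Hom_{\TT}(P_v,P_u[-1])$ is the direct sum of the spaces $\rH_0([a',a]_L)$ with $a'\le a$ and $\overline{a'}=v$.
The differential $K_u^0\to K_u^1=\bigoplus_iN_{a+\mathbf e_i}(c)$ is given by the inclusions.
So the map in (ii) respects this decomposition, and it suffices to prove injectivity for a fixed $a'$.

Since $u\notin W^+$, Lemma \ref{poset} and a translation by an element of $L$ of weight zero give $a\le a''\le b$ with $\bar b\in W$ and $\rH_0([a'',b]_L)\ne0$.
The poset $[a'',b]_L$ then contains two incomparable elements.
So $b-a''$ has two positive coordinates, say the first two.
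Thus $a+\mathbf e_1\le b$ and $a+\mathbf e_2\le b$.
As $\psi(\bar b)<\ell$, both $N_{a+\mathbf e_1}(c)$ and $N_{a+\mathbf e_2}(c)$ survive as summands of $C_u^1$.

Put $Y_i:=[a',a+\mathbf e_i]_L$ for $i=1,2$.
These sets are closed downwards in $[a',b]_L$, and $Y_1\cap Y_2=[a',a]_L$.
We may assume that this intersection is not empty.
Then we have a Mayer-Vietoris sequence
\[\rH_1(Y_1\cup Y_2)\to\rH_0([a',a]_L)\to\rH_0(Y_1)\oplus\rH_0(Y_2).\]
The first term vanishes by Lemma \ref{plane}(b), so the second map is injective.
This proves (ii), and $\TT$ has a tilting object.
\qed

\section{Examples}

In this section we make the criteria explicit and show their limits.
We first determine the weights that work for all groups in dimension three.

\begin{example}\label{cubic}
Let $d=3$ and $w_1\le w_2\le w_3$. The following are equivalent.
\begin{itemize}
\item[(a)] $\lcmz(R)$ has a tilting object for every $G$.
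\item[(b)] $\lcmz(R)$ has a tilting object for $G=\frac13(1,1,1)$.
\item[(c)] $w_3\le3w_1+w_2$.
\end{itemize}
\end{example}

\begin{proof}
Clearly (a) implies (b).
For $G=\frac13(1,1,1)$, the relation $x_1^3\cdot x_1x_2^2=(x_1^2x_2)^2$ has degree $4w_1+2w_2$.
So (b) implies (c) by Theorem \ref{three}.

Assume (c).
By Theorem \ref{sufficient}(a) we may assume that $w_3>w_1+w_2$.
Then $G$ preserves $kx_3$, so it is cyclic, and we may assume that it is diagonal.
Its order is odd since $-1\notin\SL_3(k)$.
As $x_1x_2x_3$ is invariant, no monomial $x_i$, $x_i^2$ or $x_ix_j$ is invariant.

An invariant monomial $x_i^ax_j^b$ with $i\ne j$ and $b\le1$ factors uniquely: all its factors but at most one are $x_i^{|G|}$.
A monomial of degree less than $\ell$ is divisible neither by $x_3^2$ nor by $x_1x_2x_3$.
So a counterexample to ($*$) has the form $x_1^ax_2^b$ with $a,b\ge2$ and $a+b\ge6$.
Its degree is at least $4w_1+2w_2\ge\ell$, a contradiction.
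Hence (a) holds by Theorem \ref{three}.
\end{proof}

Next we show that the bounds in Theorems \ref{sufficient}(a) and \ref{necessary} are both attained in every even dimension $d\ge4$.

\begin{example}\label{sharp}
Let $d\ge4$ be even, $G=\{\pm1\}$ and $w_1\le w_2\le w_3=\dots=w_d$.
The relation of least degree is $x_1^2\cdot x_2^2=(x_1x_2)^2$, so $r(R)=2(w_1+w_2)$.
Each of the inequalities $(d-1)w_d\le\ell$ and $r(R)\ge2\lambda$ is equivalent to $w_d\le w_1+w_2$.
Thus $\lcmz(R)$ has a tilting object if and only if $w_d\le w_1+w_2$.
\end{example}

In view of these examples one could expect the inequality $r(R)\ge2\ell/(d-1)$ to be sufficient in all dimensions. It is not.

\begin{example}\label{six}
Let $G=\frac1{17}(1,1,1,-1,-1,-1)$ act on variables $x_1,x_2,x_3,y_1,y_2,y_3$ of weights $1,14,14,1,1,1$.
Then $r(R)>2\lambda$, but $\lcmz(R)$ has no tilting object.
\end{example}

\begin{proof}
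We have $\ell=32$ and $\lambda=32/5$.
In degrees less than $17$, the ring $R$ agrees with $k[x_iy_j]$, whose relations are $2\times2$ minors of degree at least $17$.
So $r(R)\ge17>2\lambda$.

The formula \eqref{deviations} refines to the grading of $R$ by monomials, and the exponents are determined by the series.
Put $m:=x_1^2x_2y_1y_2y_3$.
In the multidegrees dividing $m^2$, the ring $R$ agrees with $R':=k[x_iy_j\mid i\le2]$.
Hence so do their Tor groups and their deviations.
The ring $R'$ is defined by the maximal minors of a $2\times3$ matrix, so it is Golod \cite[Proposition 5.3.4]{Av}.
By the Hilbert-Burch resolution, the Poincar\'e series of $k$ over $R'$ is
\[\frac{\prod_{i\le2,\,j\le3}(1+tx_iy_j)}{1-t^2x_1x_2(y_1y_2+y_1y_3+y_2y_3)-t^3x_1x_2(x_1+x_2)y_1y_2y_3}.\]
The numerator is the product of the factors with $n=1$.
In each term of the denominator, the exponent of $x_1$ is at most twice that of $x_2$, with equality only for $1$ and $t^3m$.
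So the factors with $n\ge2$ for which equality holds have the product
\[\frac1{1-t^3m}=\frac{1+t^3m}{1-t^6m^2}.\]
Thus $\varepsilon_{6,m^2}=1$.
Since $m^2$ has degree $38<6\lambda$, the condition \eqref{even} fails for $R$.
\end{proof}

We do not know whether the full condition on $\Tor^R(k,k)$ in Theorem \ref{necessary} is sufficient for $d\ge4$.
A test case is $G=\frac14(1,1,1,1)$ with weights $(1,1,1,9)$.
Here $\lambda=\mu=4$, so that condition holds, but neither case of Theorem \ref{sufficient} applies.

\end{document}
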